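\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\hw}{\widehat{w}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Stability of Homogeneous Hartree--Fock Equilibria\\ by Almost Orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Nguyen and You on the asymptotic stability of homogeneous equilibria of the Hartree--Fock equation with a small exchange term in $\RR^d$, $d\ge3$. The profile of the perturbation is measured in a single norm, which does not depend on time. One non-stationary phase bound, combined with the $TT^*$ method, shows that the linearized flow is bounded in this norm and that the quadratic term is integrable in time. The solution is then found by contraction. The proof needs no analysis of echo resonances and no pointwise bounds on a Green function, and it removes the loss $t^\delta$ from the decay and scattering rates.
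\end{abstract}

\tableofcontents

\section{Introduction}

In the meanfield description of a gas of fermions, the state is a self-adjoint operator $0\le\Gamma\le1$ on $L^2(\RR^d)$, and it evolves by the Hartree--Fock equation
\begin{equation}\label{HF}
i\partial_t\Gamma=[-\Delta+\cP_\Gamma,\Gamma],\qquad \Gamma(0)=\Gamma_0,\qquad \cP_\Gamma=w_1\star\rho_\Gamma-\cX_{w_2,\Gamma}.
\end{equation}
Here $\rho_\Gamma(x)=\Gamma(x,x)$ is the density, and the exchange operator $\cX_{w_2,\Gamma}$ has kernel $w_2(x-y)\Gamma(x,y)$. A Fourier multiplier $\gamma_f=f(-\Delta)$ of finite density is a steady state. We study small localized perturbations of such states for $d\ge3$.

For finitely many particles, the Cauchy problem was solved in \cite{Bove,Chadam}. The theory near $\gamma_f$ began with the work of Lewin and Sabin \cite{LS1,LS2} on the Hartree equation, which is the case $w_2=0$. Their scattering result was extended to higher dimensions and to rougher potentials and equilibria; see \cite{CHP,BHS} and the references there. Still for $w_2=0$, You \cite{You} proved that the density decays at the free rate, and Smith \cite{Smith} proved phase mixing uniformly in the semiclassical parameter. These results concern short-range interactions. The linearized Coulomb problem has undamped or weakly damped oscillations \cite{NYplasmon}.

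The exchange term was first included by Collot, Danesi, de Suzzoni and Mal\'ez\'e \cite{CDSM}, who proved scattering for $d\ge4$ in the random field formulation, under a smallness condition. Nguyen and You \cite{NY} then proved decay of the density and scattering for all $d\ge3$, assuming smallness of $w_2$ but not of $w_1$ or $f$. Theirs is the only proof of that theorem known to us. The purpose of this paper is to give a simpler one.

\subsection{Equilibria and potentials}

We keep the hypotheses of \cite{NY}. Fix an integer $n_0>d+3$ and a number $n_1>d$.
\begin{itemize}
\item[\textbf{(H1)}] $0<f\le1$, and $g(p):=f(|p|^2)$ is integrable on $\RR^d$.
\item[\textbf{(H2)}] $f\in C^{n_0}(\RR_+)$, and $|f^{(n)}(e)|\lesssim\jb e^{-n_1-n}$ for $e\ge0$ and $0\le n\le n_0$.
\item[\textbf{(H3)}] $w_1$ and $w_2$ are radial Borel measures with continuous, bounded and nonnegative Fourier transforms.
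\item[\textbf{(H4)}] $\epsilon_1:=\|\hw_2\|_{W^{2n_0,\infty}}$ is small enough, in terms of $d,n_0,n_1,f$ and $w_1$.
\end{itemize}

\subsection{Main results}

Write $\operatorname{ad}_x(B)=[x,B]$ and $H_\infty=-\Delta-\cX_{w_2,\gamma_f}$.

\begin{theorem}\label{thm:main}
Let $d\ge3$, assume \textup{(H1)--(H4)}, and fix $N_0\ge n_0-3$ and $\sigma_0>2d$. There is $\epsilon_0>0$ with the following property. If $\Gamma_0=\gamma_f+\gamma_0$ is a density operator with
\begin{equation}\label{data}
\epsilon:=\sum_{|\alpha|\le N_0}\Big\|\jb x^{\lfloor d/2\rfloor+1}\jb\nabla^{\sigma_0}\operatorname{ad}_x^\alpha(\gamma_0)\jb\nabla^{\sigma_0}\jb x^{\lfloor d/2\rfloor+1}\Big\|_{\HS}\le\epsilon_0,
\end{equation}
then \eqref{HF} has a global solution $\Gamma(t)$, $t\ge0$, and
\begin{equation}\label{decay}
\|\partial_x^n(\rho_\Gamma-\rho_{\gamma_f})(t)\|_{L^p}\lesssim\epsilon\jb t^{-d(1-1/p)-n}
\end{equation}
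for $2\le p\le\infty$ and $0\le n<\min\{n_0-3,\sigma_0\}-d$. Moreover, exactly one Hilbert--Schmidt operator $\gamma_\infty$ satisfies
\begin{equation}\label{scatter}
\|\Gamma(t)-\gamma_f-e^{-itH_\infty}\gamma_\infty e^{itH_\infty}\|_{\HS}\lesssim\epsilon\jb t^{-d/2}.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{NY}, where $\sigma_0>2d+1$, $n<\min\{n_0-3,\sigma_0-1\}-d$, and both bounds carry an extra factor $\jb t^\delta$. The rates above are those found in \cite{You} for $w_2=0$.

\begin{remark}
The limiting evolution is printed in \cite{NY} as $e^{itH_\infty}\gamma_\infty e^{-itH_\infty}$. The signs in \eqref{scatter} are the ones dictated by \eqref{HF}, and they agree with the Fourier-side formulas of that paper. Also, the proof in \cite{NY} uses $f'<0$ in the linear analysis and limits the decay in frequency to order $2n_1$. Neither restriction appears in the statement of the theorem, and neither is used here.
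\end{remark}

\subsection{Difficulties and main ideas}

The exchange term replaces the symbol $|p|^2$ by a symbol $\omega(p)$ that is not quadratic. The part of the perturbation with spatial frequency $k$ then oscillates like $e^{-itA_k(p)}$, where $A_k(p)=\omega(p+k)-\omega(p)$ is not affine in $p$. Duhamel's formula for the density involves two such phases, at different times and frequencies, and their difference is stationary on a set that depends on $p$. In \cite{NY} these echoes are handled by splitting into resonant and non-resonant regions. This is combined with pointwise bounds on the Green function and a hierarchy of norms, the highest of which grow in time.

We never insert the nonlinearity into the equation for the density. We estimate only the profile, in a weighted $L^\infty_kH^N_p$ norm. Since the norm is Hilbertian in $p$, we can expand squares. The cross terms carry a single phase of the form $tA_k$, which has no stationary point when $tk\ne0$. This is used twice.

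First, the waves $e^{isA_k}$ at different times $s$ are almost orthogonal. Together with the Penrose--Lindhard condition, this shows that the linearized flow is bounded at the top order of regularity (Proposition \ref{prop:linear}).

Second, so are the waves $e^{-it\omega(p-\ell)}$ with different frequencies $\ell$. In the quadratic term, each derivative that falls on the phase uses up some decay of the potential, but leaves a spare derivative on the profile. If at most two derivatives fall on the phase, enough decay remains. Otherwise, three spare derivatives pay for almost orthogonality in $\ell$. In both cases the bound is integrable in time (Proposition \ref{prop:bilinear}).

Several ingredients come from earlier work. Differentiating the profile in $p$ at fixed $k$ is taken from \cite{You,NY}. The weight with two centers, and the observation that the exchange kernel mixes like the density, are from \cite{NY}. The exchange part of the linear response is treated as a perturbation in \cite{CDSM,NY}, and \cite{CDSM} also proceeds by contraction. The almost orthogonality argument is H\"ormander's \cite{Hormander}. Estimate \eqref{smooth1} below is a form of Kato smoothing \cite{Kato}, and $L^2_t$ norms of the density with a factor $|k|^{1/2}$ appear in \cite{BMM,CHP}. The use of the marginal of $g$ to check stability follows \cite{MV,NYplasmon,You}. Our contribution is to close the whole problem in one norm, through Propositions \ref{prop:linear} and \ref{prop:bilinear}. No result from these papers is used without proof.

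\subsection{Notation}

We put $\widehat\phi(k)=\int e^{-ik\cdot x}\phi(x)\,dx$ and $\widetilde\phi(\lambda)=\int_0^\infty e^{-\lambda t}\phi(t)\,dt$, and we fix
\[
N=n_0-3\ge d+1\ge4,\qquad\sigma=\sigma_0>2d,\qquad v_j=(2\pi)^{-d}\hw_j.
\]
Implicit constants may depend on $d,n_0,n_1,\sigma,f,w_1$, but not on $w_2$, times or frequencies. Suprema over $k$ are essential suprema. For $a,b\in\RR^d$ we have $\jb{a\pm b}\le2\max\{\jb a,\jb b\}$, and hence
\begin{equation}\label{minmax}
\jb a^{-\sigma}\jb b^{-\sigma}\lesssim\jb{a\pm b}^{-\sigma}\min\{\jb a,\jb b\}^{-\sigma}.
\end{equation}

\section{Preliminaries}

\subsection{Perturbations}

The function $w_1\star\rho_{\gamma_f}$ is constant, and $H_\infty=\omega(-i\nabla)$ with
\[
\omega(p)=|p|^2-(v_2\star g)(p).
\]
Write $\Gamma=\gamma_f+\gamma$ and $\gamma(t)=e^{-itH_\infty}\mu(t)e^{itH_\infty}$. In terms of the profile $\mu$, equation \eqref{HF} becomes
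\begin{equation}\label{profile}
i\partial_t\mu=[Q_\mu(t),\gamma_f]+[Q_\mu(t),\mu],\qquad\mu(0)=\gamma_0,
\end{equation}
where
\[
Q_\mu(t)=e^{itH_\infty}\,\cP_{e^{-itH_\infty}\mu e^{itH_\infty}}\,e^{-itH_\infty}.
\]
The map $\mu\mapsto Q_\mu(t)$ is linear, and $Q_\mu(t)^*=Q_{\mu^*}(t)$. As usual, a solution of \eqref{HF} is understood in the Duhamel sense, that is, through \eqref{profile} integrated in time.

\subsection{Fourier transform}

For an operator $B$, let $B_k(p)$ be the kernel of $\mathcal FB\mathcal F^{-1}$ at the point $(p+k,p)$, where $\mathcal F$ is the Fourier transform. Then
\begin{equation}\label{rules}
\begin{gathered}
(BB')_k(p)=\int B_\ell(p+k-\ell)B'_{k-\ell}(p)\,d\ell,\qquad(B^*)_k(p)=\overline{B_{-k}(p+k)},\\
\|B\|_{\HS}=\|B_k(p)\|_{L^2_{k,p}},\qquad\|B\|_{L^2\to L^2}\le\int\|B_k\|_{L^\infty}\,dk,\\
\widehat\rho_B(k)=\int B_k(p)\,dp,\qquad(\cP_B)_k=v_1(k)\widehat\rho_B(k)-v_2\star B_k.
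\end{gathered}
\end{equation}
Introduce
\[
A_k(p)=\omega(p+k)-\omega(p),\qquad a_k(p)=g(p+k)-g(p),
\]
and
\[
(V_k(t)u)(p)=\int\big(v_1(k)-v_2(p-q)\big)e^{-itA_k(q)}u(q)\,dq.
\]
With this notation,
\begin{equation}\label{fibres}
\gamma_k=e^{-itA_k}\mu_k,\qquad(Q_\mu(t))_k=e^{itA_k}V_k(t)\mu_k,\qquad[Q,\gamma_f]_k=-a_kQ_k.
\end{equation}
In particular, the linear part of \eqref{profile} acts on each $k$ separately.

Let $J_k(p)=\big(\jb p^{-d}+\jb{p+k}^{-d}\big)^{-1}$, which is comparable to $\min\{\jb p,\jb{p+k}\}^d$. Define
\[
\|u\|_{Y^m_k}=\sum_{|\alpha|\le m}\|J_k\partial^\alpha u\|_{L^2},\qquad\|B\|_{\cY}=\sup_k\,\jb k^\sigma\|B_k\|_{Y^N_k}.
\]
Since $J_k\ge1/2$ and $J_k(p)=J_{-k}(p+k)$, we have $\|B\|_{\HS}\lesssim\|B\|_\cY=\|B^*\|_\cY$. Multiplication by $b\in W^{m,\infty}$ is bounded on $Y^m_k$, with norm $\lesssim\|b\|_{W^{m,\infty}}$.

\subsection{Elementary lemmas}

\begin{lemma}\label{lem:weight}
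For $k,\ell\in\RR^d$ and $m,|\alpha|\le N+2$,
\begin{gather}
\|u\|_{W^{m,1}}+\|J_ku\|_{H^m}\lesssim\|u\|_{Y^m_k},\qquad\|J_k^{-1}\|_{H^2}\lesssim1,\qquad\|a_k\|_{Y^{N+2}_k}\lesssim|k|,\label{embed}\\
|\partial^\alpha J_k|\lesssim J_k\lesssim\min\{\jb\ell,\jb{k-\ell}\}^d\,J_{k-\ell}.\label{transfer}
\end{gather}
\end{lemma}

\begin{proof}
We have $\|J_k^{-1}\|_{L^2}\lesssim1$ and $|\partial^\alpha(J_k^{-1})|\lesssim J_k^{-1}$, so also $|\partial^\alpha J_k|\lesssim J_k$. The first two bounds in \eqref{embed} follow by Cauchy--Schwarz and the Leibniz rule. By (H2), the derivatives of $g$ up to order $N+3$ are $O(\jb p^{-2n_1})$. Using the mean value theorem when $|k|\le1$, we get
\[
|\partial^\alpha a_k(p)|\lesssim|k|\big(\jb p^{-2n_1}+\jb{p+k}^{-2n_1}\big).
\]
This gives the third bound, since $2n_1-d>d$. Finally, with $p'=p+k-\ell$ we have $\jb{p+k}\le2\jb\ell\jb{p'}$ and $\jb p\le2\jb{k-\ell}\jb{p'}$. Hence
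\[
\min\{\jb p,\jb{p+k}\}\le2\min\{\jb\ell,\jb{k-\ell}\}\min\{\jb p,\jb{p'}\},
\]
which completes the proof of \eqref{transfer}.
\end{proof}

\begin{lemma}[Phase mixing]\label{lem:mix}
For $|\alpha|\le N$ we have $\partial_p^\alpha e^{itA_k}=M_\alpha(t,k,p)e^{itA_k}$, where
\begin{equation}\label{Malpha}
\|M_\alpha(t,k,\cdot)\|_{W^{3,\infty}}\lesssim\jb{kt}^{|\alpha|}.
\end{equation}
For $k\ne0$ there is a first order differential operator $L_k$, with coefficients bounded in $W^{N+1,\infty}$ uniformly in $k$, such that
\begin{equation}\label{ibp}
|k|t\int e^{-itA_k}F\,dp=\int e^{-itA_k}L_kF\,dp,\qquad F\in W^{1,1}.
\end{equation}
Consequently, for $0\le m\le N+2$, $t\in\RR$ and $k\in\RR^d$,
\begin{equation}\label{mix}
\Big|\int e^{-itA_k}F\,dp\Big|\lesssim\jb{kt}^{-m}\|F\|_{W^{m,1}}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\|v_2\star g\|_{W^{2n_0,\infty}}\lesssim\epsilon_1$, we may assume that $\nabla^2\omega\ge\mathrm{Id}$. Let $\mathbf e=k/|k|$. The formula $\nabla A_k(p)=\int_0^1\nabla^2\omega(p+\theta k)k\,d\theta$ gives
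\[
\mathbf e\cdot\nabla A_k\ge|k|,\qquad|\partial^\beta A_k|\lesssim|k|\quad\text{for }1\le|\beta|\le2n_0-1.
\]
Now $M_\alpha$ is a sum of products of at most $|\alpha|$ factors $it\partial^\beta A_k$ with $\beta\neq0$, which proves \eqref{Malpha}. The function $c=|k|/(\mathbf e\cdot\nabla A_k)$ is bounded in $W^{N+2,\infty}$, and integration by parts gives \eqref{ibp} with $L_kF=-i\,\mathbf e\cdot\nabla(cF)$. Iterating \eqref{ibp} yields \eqref{mix}.
\end{proof}

Derivatives of $V_k(t)u$ fall only on $v_2$. Thus \eqref{mix}, \eqref{embed} and (H4) give
\begin{equation}\label{potential}
\Big|\int e^{-itA_k}u\,dp\Big|+\|V_k(t)u\|_{W^{N+2,\infty}}\lesssim\jb{kt}^{-N}\|u\|_{Y^N_k}.
\end{equation}

\begin{lemma}[Almost orthogonality]\label{lem:TT}
For $k\ne0$, $t\in\RR$ and any bounded interval $I$,
\begin{align}
\Big\|\int_Ie^{\pm isA_k(p)}F(s,p)\,ds\Big\|_{L^2_p}&\lesssim|k|^{-1/2}\|F\|_{L^2(I;H^2)},\label{TTtime}\\
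\Big\|\int e^{-it\omega(p+k-\ell)}F(\ell,p)\,d\ell\Big\|^2_{L^2_p}&\lesssim\iint\frac{\|F(\ell)\|_{H^3}\|F(\ell')\|_{H^3}}{\jb{t(\ell-\ell')}^3}\,d\ell\,d\ell'.\label{TTfreq}
\end{align}
In \eqref{TTfreq} we assume $F\in L^1_\ell H^3_p$.
\end{lemma}

\begin{proof}
Expand the square, integrate first in $p$, and use \eqref{mix} with $\|F\overline G\|_{W^{m,1}}\lesssim\|F\|_{H^m}\|G\|_{H^m}$. In \eqref{TTtime} the phase is $\pm(s-s')A_k$. So the square is at most a constant times
\[
\iint\jb{k(s-s')}^{-2}\|F(s)\|_{H^2}\|F(s')\|_{H^2}\,ds\,ds'\lesssim|k|^{-1}\|F\|^2_{L^2(I;H^2)},
\]
by Young's inequality. In \eqref{TTfreq} the phase is
\[
t\omega(p+k-\ell')-t\omega(p+k-\ell)=tA_{\ell-\ell'}(p+k-\ell),
\]
and \eqref{mix} applies with $m=3$ after a translation in $p$.
\end{proof}

\section{Linear analysis}

Fix $k\ne0$ and put $r=|k|$. In this section we drop the index $k$ from $A,a,V,J,L$ and $Y^m$, and we write $v_1$ for $v_1(k)$. All estimates are uniform in $k$. By \eqref{fibres}, the linearization of \eqref{profile} with a source $R$ is
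\begin{equation}\label{linear}
i\partial_tu=-e^{itA}a\,V(t)u+R(t),\qquad u(0)=u_0.
\end{equation}

\begin{proposition}\label{prop:linear}
For $u_0\in Y^N$ and $R\in L^1(\RR_+;Y^N)$, equation \eqref{linear} has a unique solution $u\in C(\RR_+;Y^N)$, and
\[
\sup_{t\ge0}\|u(t)\|_{Y^N}\lesssim\|u_0\|_{Y^N}+\int_0^\infty\|R(t)\|_{Y^N}\,dt.
\]
\end{proposition}

\subsection{Penrose--Lindhard stability}

The direct part of the linear response is described by
\[
K(t)=i\int e^{-itA}a\,dp,\qquad D(\lambda)=1-v_1\widetilde K(\lambda).
\]
By \eqref{mix} and \eqref{embed},
\begin{equation}\label{Kdecay}
|K(t)|\lesssim r(1+rt)^{-N-2},\qquad t\ge0.
\end{equation}

\begin{lemma}\label{lem:penrose}
There is $c_0>0$, independent of $k$, such that $|D(\lambda)|\ge c_0$ for $\Re\lambda\ge0$.
\end{lemma}

\begin{proof}
We first treat $w_2=0$, and denote the corresponding objects by $A^0,K^0,D^0$. The marginal $\varphi(y)=\int_{\RR^{d-1}}f(y^2+|\eta|^2)\,d\eta$ is even. Polar coordinates in two of the variables give
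\[
\varphi'(y)=-2\pi y\int_{\RR^{d-3}}f(y^2+|\eta|^2)\,d\eta<0\qquad\text{for }y>0,
\]
where for $d=3$ the integral means $f(y^2)$. Hence the odd, continuous and integrable functions
\[
h_r(y)=\frac2r\big(\varphi(y-r/2)-\varphi(y+r/2)\big),\qquad h_0=-2\varphi',
\]
are positive for $y>0$. Since $A^0(p)=2k\cdot(p+k/2)$, the substitution $p\mapsto p-k/2$ gives $K^0(t)=-r\kappa_r(rt)$, where
\[
\kappa_r(\tau)=\int_0^\infty\sin(2\tau y)h_r(y)\,dy=\frac{2\sin(r\tau)}r\,\widehat\varphi(2\tau).
\]
Thus $D^0(\lambda)=1+v_1\widetilde\kappa_r(\lambda/r)$. We have $|\widehat\varphi(\tau)|\lesssim\jb\tau^{-n_0}$, because $g\in W^{n_0,1}$. So $r\mapsto\kappa_r$ is continuous from $[0,\infty]$ to $L^1(\RR_+)$, with $\kappa_0(\tau)=2\tau\widehat\varphi(2\tau)$ and $\kappa_\infty=0$.

We claim that $\widetilde\kappa_r(z)$ is never a negative real number for $0\le r<\infty$ and $\Re z\ge0$. If $\Re z>0$, then
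\[
\widetilde\kappa_r(z)=\int_0^\infty\frac{2y\,h_r(y)}{z^2+4y^2}\,dy.
\]
This is positive when $z$ is real. Otherwise $\Im z^2\ne0$, and it is not real. By continuity $\widetilde\kappa_r(0)\ge0$. For real $\xi\ne0$, Fourier inversion gives $\Im\widetilde\kappa_r(i\xi)=-\frac\pi4h_r(\xi/2)\ne0$. The claim follows.

Therefore the continuous function $1+v\widetilde\kappa_r(z)$ has no zero for $0\le v\le(2\pi)^{-d}\|\hw_1\|_{L^\infty}$, $r\in[0,\infty]$ and $\Re z\ge0$. It tends to $1$ uniformly as $|z|\to\infty$, by the Riemann--Lebesgue lemma on the compact set $\{\kappa_r\}\subset L^1$. So its modulus has a positive lower bound $2c_0$, and $|D^0|\ge2c_0$.

For general $w_2$ we have $|A-A^0|\lesssim\epsilon_1r$ and $\|a\|_{L^1}\lesssim r$, so $|K-K^0|\lesssim\epsilon_1r^2t$. Also, both kernels satisfy \eqref{Kdecay}, with $N+2\ge6$. The geometric mean of these two bounds gives
\[
|K(t)-K^0(t)|\lesssim\epsilon_1^{1/2}r(1+rt)^{-5/2}.
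\]
Hence $|D-D^0|\lesssim\epsilon_1^{1/2}$, and the lemma follows from (H4).
\end{proof}

\subsection{Smoothing estimates}

Fix $T<\infty$. For functions $\phi(t)$ and $\Pi(t,p)$ with $0\le t\le T$, set
\[
\|\phi\|_Z=r^{1/2}\|(1+rt)^N\phi\|_{L^2(0,T)},\qquad\|\Pi\|_Z=\max_{|\alpha|\le N+2}\sup_p\|\partial_p^\alpha\Pi(\cdot,p)\|_Z.
\]
The constants below do not depend on $T$. We write $K*\phi(t)=\int_0^tK(t-s)\phi(s)\,ds$.

\begin{lemma}\label{lem:volterra}
For $\rho\in L^2(0,T)$ we have $\|\rho\|_Z\lesssim\|\rho-v_1K*\rho\|_Z$.
\end{lemma}

\begin{proof}
Let $S=\rho-v_1K*\rho$. Extend $S$ by zero for $t>T$, and extend $\rho$ by solving this Volterra equation. Since $K$ is bounded, the extension grows at most exponentially, and $\widetilde\rho=\widetilde S/D$ for large $\Re\lambda$. Lemma \ref{lem:penrose} and the Paley--Wiener theorem give
\[
\|\rho\|_{L^2(0,T)}\le c_0^{-1}\|\rho-v_1K*\rho\|_{L^2(0,T)}.
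\]
Apply this inequality to $(1+rt)^j\rho$, for $1\le j\le N$. By \eqref{Kdecay}, the commutator of the weight with $K*$ has kernel bounded by
\[
|K(t-s)|\big((1+rt)^j-(1+rs)^j\big)\lesssim r(1+r(t-s))^{-2}(1+rs)^{j-1}.
\]
Young's inequality then gives, in $L^2(0,T)$,
\[
\|(1+rt)^j\rho\|\lesssim\|(1+rt)^jS\|+\|(1+rt)^{j-1}\rho\|,
\]
and we conclude by induction on $j$.
\end{proof}

\begin{lemma}\label{lem:smooth}
For functions $u(p)$, $b(p)$ and $\Pi(t,p)$,
\begin{align}
\Big\|\int e^{-itA}u\,dp\Big\|_Z&\lesssim\|u\|_{Y^N},\label{smooth1}\\
\sup_{0\le t\le T}\Big\|\int_0^te^{isA}a\,\Pi(s)\,ds\Big\|_{Y^N}&\lesssim\|\Pi\|_Z,\label{smooth2}\\
\Big\|\int_0^t\!\!\int e^{-i(t-s)A}b\,a\,\Pi(s)\,dp\,ds\Big\|_Z&\lesssim\|b\|_{W^{N+2,\infty}}\|\Pi\|_Z.\label{smooth3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{ibp}, $(1+rt)^N\int e^{-itA}u\,dp=\int e^{-itA}G\,dp$, where $G=(1+L)^Nu$ satisfies $\|JG\|_{L^2}\lesssim\|u\|_{Y^N}$. For $\phi\in L^2(0,T)$, Cauchy--Schwarz, \eqref{TTtime} and \eqref{embed} give
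\[
\Big|\int_0^T\!\!\int\phi(t)e^{-itA}G\,dp\,dt\Big|\le\|JG\|_{L^2}\Big\|\int_0^Te^{-itA}\phi(t)J^{-1}\,dt\Big\|_{L^2}\lesssim r^{-1/2}\|u\|_{Y^N}\|\phi\|_{L^2}.
\]
This proves \eqref{smooth1} by duality.

Next, let $\Theta(s)=\|a\Pi(s)\|_{Y^{N+2}}$. By the Leibniz rule, Fubini's theorem and \eqref{embed},
\[
\|\Theta\|_Z\lesssim\|a\|_{Y^{N+2}}\|\Pi\|_Z\lesssim r\|\Pi\|_Z.
\]
For $|\alpha|\le N$, \eqref{Malpha} shows that $J\partial^\alpha(e^{isA}a\Pi(s))=e^{isA}F(s)$ with $\|F(s)\|_{H^2}\lesssim(1+rs)^N\Theta(s)$. By \eqref{TTtime}, the left side of \eqref{smooth2} is $\lesssim r^{-1}\|\Theta\|_Z$, as required.

Finally, by \eqref{mix}, the $p$-integral in \eqref{smooth3} is $\lesssim\|b\|_{W^{N+2,\infty}}(1+r(t-s))^{-N-2}\Theta(s)$. Since $1+rt\le(1+r(t-s))(1+rs)$, Young's inequality bounds the left side of \eqref{smooth3} by a constant times $\|b\|_{W^{N+2,\infty}}r^{-1}\|\Theta\|_Z$.
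\end{proof}

\subsection{Proof of Proposition \ref{prop:linear}}

By \eqref{embed}, \eqref{Malpha} and \eqref{potential}, the operators $e^{itA}aV(t)$ on $Y^N$ have norm $\lesssim r$. They are strongly continuous in $t$, so Picard iteration gives a unique global solution. Let
\[
\rho(t)=\int e^{-itA}u(t)\,dp,\qquad\Xi(t)=v_2\star\big(e^{-itA}u(t)\big),\qquad\Pi=V(t)u=v_1\rho-\Xi.
\]
These have finite $Z$ norms by \eqref{potential}. Put $\cI=\|u_0\|_{Y^N}+\|R\|_{L^1Y^N}$. Integrating \eqref{linear} gives
\begin{equation}\label{duhamel}
u(t)=u_*(t)+i\int_0^te^{isA}a\,\Pi(s)\,ds,\qquad u_*(t)=u_0-i\int_0^tR(s)\,ds.
\end{equation}
Hence, for any $b\in W^{N+2,\infty}$,
\begin{equation}\label{tested}
\int e^{-itA}b\,u(t)\,dp=\int e^{-itA}b\,u_*(t)\,dp+i\int_0^t\!\!\int e^{-i(t-s)A}b\,a\,\Pi(s)\,dp\,ds.
\end{equation}
By \eqref{smooth1} and Minkowski's inequality, the first term on the right has $Z$ norm $\lesssim\|b\|_{W^{N,\infty}}\cI$.

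Take $b=(\partial^\alpha v_2)(q-\cdot)$, with $q\in\RR^d$ and $|\alpha|\le N+2$. Then the left side of \eqref{tested} is $\partial^\alpha\Xi(t,q)$, and $\|b\|_{W^{N+2,\infty}}\lesssim\epsilon_1$ because $2N+4\le2n_0$. So \eqref{smooth3} gives
\[
\|\Xi\|_Z\lesssim\epsilon_1(\cI+\|\Pi\|_Z).
\]
Now take $b=1$ and substitute $\Pi=v_1\rho-\Xi$. This gives
\[
\rho-v_1K*\rho=\int e^{-itA}u_*(t)\,dp-i\int_0^t\!\!\int e^{-i(t-s)A}a\,\Xi(s)\,dp\,ds.
\]
Lemma \ref{lem:volterra} and \eqref{smooth3} yield $\|\rho\|_Z\lesssim\cI+\|\Xi\|_Z$. Altogether $\|\Pi\|_Z\lesssim\cI+\epsilon_1\|\Pi\|_Z$, and so $\|\Pi\|_Z\lesssim\cI$ by (H4). Inserting this in \eqref{duhamel} and using \eqref{smooth2}, we get $\|u(t)\|_{Y^N}\lesssim\cI$ on $[0,T]$. As $T$ is arbitrary, the proof is complete.\qed

\section{Nonlinear analysis}

\subsection{Nonlinear iterative scheme}\label{sec:scheme}

The only nonlinear estimate we need is the following one, at a fixed time.

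\begin{proposition}\label{prop:bilinear}
For $\mu,\nu\in\cY$ and $t\ge0$,
\[
\|[Q_\mu(t),\nu]\|_\cY\lesssim\jb t^{-5/4}\|\mu\|_\cY\|\nu\|_\cY.
\]
\end{proposition}

Assuming it for the moment, we solve \eqref{profile} for small self-adjoint $\gamma_0\in\cY$. Let $\cE$ be the real Banach space of self-adjoint families $\mu(t)$ such that $\jb k^\sigma J_k\mu_k(t)$ belongs to $L^\infty(\RR_+\times\RR^d_k;H^N)$, with the norm $\|\mu\|_\cE=\operatorname{ess\,sup}_t\|\mu(t)\|_\cY$. For $\mu\in\cE$, let $\nu=\cT\mu$ solve
\[
i\partial_t\nu=[Q_\nu(t),\gamma_f]+[Q_\mu(t),\mu],\qquad\nu(0)=\gamma_0.
\]
For almost every $k$ this is \eqref{linear}, with $R=[Q_\mu(t),\mu]_k$. The solution is measurable in $k$, being a limit of Picard iterates. It is self-adjoint, because $\nu^*$ solves the same problem. Since $\jb t^{-5/4}$ is integrable, Propositions \ref{prop:linear} and \ref{prop:bilinear} give
\begin{align*}
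\|\cT\mu\|_\cE&\le C\|\gamma_0\|_\cY+C\|\mu\|_\cE^2,\\
\|\cT\mu-\cT\mu'\|_\cE&\le C(\|\mu\|_\cE+\|\mu'\|_\cE)\|\mu-\mu'\|_\cE.
\end{align*}
If $8C^2\|\gamma_0\|_\cY\le1$, then $\cT$ is a contraction of the closed ball of radius $2C\|\gamma_0\|_\cY$. Its fixed point solves \eqref{profile}. It is continuous in $t$ for almost every $k$, so
\begin{equation}\label{uniform}
\|\mu(t)\|_\cY\lesssim\|\gamma_0\|_\cY\qquad\text{for all }t\ge0.
\end{equation}

\subsection{Nonlinear estimates}

\begin{proof}[Proof of Proposition \ref{prop:bilinear}]
Since $\nu Q_\mu=(Q_{\mu^*}\nu^*)^*$ and adjoints preserve the norm of $\cY$, it is enough to bound $Q_\mu(t)\nu$. Normalize $\|\mu\|_\cY=\|\nu\|_\cY=1$, and let $P_\ell=V_\ell(t)\mu_\ell$. By \eqref{potential},
\begin{equation}\label{Pell}
\|P_\ell\|_{W^{N,\infty}}\lesssim\jb\ell^{-\sigma}\jb{\ell t}^{-N}.
\end{equation}
By \eqref{rules} and \eqref{fibres},
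\[
(Q_\mu(t)\nu)_k(p)=\int e^{itA_\ell(p+k-\ell)}P_\ell(p+k-\ell)\nu_{k-\ell}(p)\,d\ell.
\]
Fix $k\neq0$ and $|\alpha|\le N$. The Leibniz rule expresses $\jb k^\sigma J_k\partial_p^\alpha(Q_\mu(t)\nu)_k$ as a linear combination of the integrals
\[
I_\beta(p)=\int e^{itA_\ell(p+k-\ell)}F_\beta(\ell,p)\,d\ell,\qquad\beta\le\alpha,
\]
where
\[
F_\beta(\ell,p)=\jb k^\sigma J_k(p)\,M_\beta(t,\ell,p+k-\ell)\,\partial_p^{\alpha-\beta}\big[P_\ell(p+k-\ell)\nu_{k-\ell}(p)\big].
\]
Let $\Lambda(\ell)=\min\{\jb\ell,\jb{k-\ell}\}$ and $h=\Lambda^{d-\sigma}$. If $0\le m\le\min\{3,|\beta|\}$, then $|\alpha-\beta|+m\le N$. So \eqref{transfer}, \eqref{Malpha}, \eqref{Pell} and \eqref{minmax} give
\begin{equation}\label{amplitude}
\|F_\beta(\ell)\|_{H^m}\lesssim\frac{\jb k^\sigma\Lambda(\ell)^d}{\jb\ell^\sigma\jb{k-\ell}^\sigma}\,\jb{\ell t}^{|\beta|-N}\lesssim h(\ell)\jb{\ell t}^{|\beta|-N}.
\end{equation}
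Because $\sigma>2d$, the function $h$ is bounded in $L^1\cap L^\infty$ uniformly in $k$. It follows that
\begin{equation}\label{hint}
\sup_{\ell'}\int\jb{t(\ell-\ell')}^{-\theta}h(\ell)\,d\ell\lesssim\jb t^{-\theta}\qquad\text{for }0<\theta<d.
\end{equation}
Indeed, for $t\ge1$ bound the integrand by $t^{-\theta}|\ell-\ell'|^{-\theta}h(\ell)$ and split the integral at $|\ell-\ell'|=1$.

If $|\beta|\le2$, then $N-|\beta|\ge2$. Minkowski's inequality, \eqref{amplitude} with $m=0$, and \eqref{hint} with $\theta=2$ give
\[
\|I_\beta\|_{L^2}\lesssim\int\jb{\ell t}^{-2}h(\ell)\,d\ell\lesssim\jb t^{-2}.
\]
If $|\beta|\ge3$, then \eqref{amplitude} gives $\|F_\beta(\ell)\|_{H^3}\lesssim h(\ell)$. We have $A_\ell(p+k-\ell)=\omega(p+k)-\omega(p+k-\ell)$, and the factor $e^{it\omega(p+k)}$ does not affect the $L^2$ norm. Thus \eqref{TTfreq}, and \eqref{hint} with $\theta=5/2<d$, give
\[
\|I_\beta\|^2_{L^2}\lesssim\iint\jb{t(\ell-\ell')}^{-3}h(\ell)h(\ell')\,d\ell\,d\ell'\lesssim\jb t^{-5/2}.
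\]
In both cases $\|I_\beta\|_{L^2}\lesssim\jb t^{-5/4}$, uniformly in $k$.
\end{proof}

\section{Proof of the main results}

We first check that $\gamma_0$ is small in $\cY$. Let $|\alpha|\le N\le N_0$. Since $\lfloor d/2\rfloor+1>d/2$, \eqref{data} and Cauchy--Schwarz show that the kernel of $\jb\nabla^\sigma\operatorname{ad}_x^\alpha(\gamma_0)\jb\nabla^\sigma$ has $L^1_{x,y}$ norm $\lesssim\epsilon$. Its Fourier transform is therefore $O(\epsilon)$. As $(\operatorname{ad}_xB)_k=i\nabla_pB_k$, we obtain from \eqref{minmax} that
\[
|\partial_p^\alpha(\gamma_0)_k(p)|\lesssim\epsilon\jb{p+k}^{-\sigma}\jb p^{-\sigma}\lesssim\epsilon\jb k^{-\sigma}\min\{\jb p,\jb{p+k}\}^{-\sigma}.
\]
Since $\sigma-d>d$, this gives $\|\gamma_0\|_\cY\lesssim\epsilon$.

For $\epsilon_0$ small, Section \ref{sec:scheme} now provides a global solution $\mu$ of \eqref{profile}, and hence a solution $\Gamma=\gamma_f+\gamma$ of \eqref{HF}. Write $Q(t)=Q_{\mu(t)}(t)$. By \eqref{uniform}, \eqref{fibres} and \eqref{potential},
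\begin{equation}\label{final}
|\widehat\rho_\gamma(t,k)|+\|Q(t)_k\|_{L^\infty}\lesssim\epsilon\jb k^{-\sigma}\jb{kt}^{-N}.
\end{equation}
In particular, \eqref{rules} gives $\|Q(t)\|_{L^2\to L^2}\lesssim\epsilon\jb t^{-d}$. By \eqref{profile}, $\gamma_f+\mu(t)$ is the conjugate of $\Gamma_0$ by the unitary propagator of the bounded self-adjoint family $Q(t)$. So the constraint $0\le\Gamma\le1$ is preserved.

Let $2\le p\le\infty$, with dual exponent $p'$, and let $n+d<\min\{N,\sigma\}$. By the Hausdorff--Young inequality and \eqref{final},
\[
\|\partial_x^n\rho_\gamma(t)\|_{L^p}\lesssim\epsilon\,\big\||k|^n\jb k^{-\sigma}\jb{kt}^{-N}\big\|_{L^{p'}_k}\lesssim\epsilon\jb t^{-n-d/p'}.
\]
Here we use the factor $\jb k^{-\sigma}$ when $t\le1$ and rescale $k$ when $t\ge1$. This is \eqref{decay}.

Finally, \eqref{fibres}, \eqref{embed} and \eqref{final} give
\[
\|[Q(t),\gamma_f]\|_{\HS}^2\lesssim\epsilon^2\int|k|^2\jb k^{-2\sigma}\jb{kt}^{-2N}\,dk\lesssim\epsilon^2\jb t^{-d-2},
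\]
while
\[
\|[Q(t),\mu(t)]\|_{\HS}\le2\|Q(t)\|_{L^2\to L^2}\|\mu(t)\|_{\HS}\lesssim\epsilon^2\jb t^{-d}.
\]
Thus $\|\partial_t\mu\|_{\HS}\lesssim\epsilon\jb t^{-d/2-1}$, and $\mu(t)$ has a limit $\gamma_\infty$ with $\|\mu(t)-\gamma_\infty\|_{\HS}\lesssim\epsilon\jb t^{-d/2}$. Conjugation by $e^{-itH_\infty}$ preserves the Hilbert--Schmidt norm, so this is \eqref{scatter}. For the same reason, any operator satisfying \eqref{scatter} equals $\lim_{t\to\infty}\mu(t)$. Theorem \ref{thm:main} is proved.\qed

\end{document}
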